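\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\vo}{\mathfrak{o}}
\newcommand{\vp}{\mathfrak{p}}
\newcommand{\vn}{\mathfrak{n}}
\newcommand{\vm}{\mathfrak{m}}
\newcommand{\vO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
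\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Vh}{V_{\mathrm{hol}}}
\newcommand{\VM}{V_{\mathrm{M}}}
\newcommand{\VC}{V_{\C}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Cl}{\mathrm{Cl}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Res}{Res}

\title{Bias of Root Numbers for Newforms over Arbitrary Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an exact formula for the bias of root numbers of cusp forms on $\PGL_2$ over any number field, at any non-square level and for any archimedean type. This extends the formula of Luo, Pi and Wu for Hilbert newforms of cubic level. For smoothly weighted families that are of Maass type at a real place, or suitably averaged at a complex place, we determine the sign and size of the bias at every level. It is negative precisely when the family has Eisenstein series, and then it is larger by a logarithm. For classical Maass newforms we obtain the asymptotic formula with a sharp cutoff.
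\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Root Numbers of Newforms and Their Bias}

The two root numbers are asymptotically equally frequent among holomorphic newforms of large level, but the difference of the two counts has a preferred sign. Martin \cite{Ma18} observed that at square-free level it is non-negative and essentially a class number. Pi and Qi \cite{PQ21} treated cubes of square-free levels. Luo, Pi and Wu \cite[Theorem 1.2]{LPW} then found a formula for holomorphic Hilbert newforms of level $\mathfrak{N}^3$, with $\mathfrak{N}$ square-free, over a totally real field. They evaluated it over $\Q$, $\Q(\sqrt2)$ and $\Q(\sqrt5)$.

Later Martin \cite{Ma23} settled all levels for holomorphic forms over $\Q$: the bias is non-negative unless the level is the square of a square-free integer. He also suggested an extension to Hilbert modular forms. Knightly \cite{Kn23} and Knightly--Martin \cite{KM25} refined the count by prescribing supercuspidal components, and Dalal--Gerbelli-Gauthier \cite{DG24} studied equidistribution of root numbers in higher rank.

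These bias formulas concern discrete series at infinity. Here we allow every number field and every archimedean type, so that Maass forms, Bianchi forms and forms of mixed type are included. The closest earlier results known to us in this direction are over $\Q$. The excess of odd Maass forms at level one is classical and comes from Venkov's trace formulas \cite{Ve90}. Booker--Str\"ombergsson \cite{BS07} separate the parities at square-free level, and Weyl laws with lower order terms are known for newforms \cite{Ri04} and for the groups $\Gamma_0(N)^+$ \cite{JST}. Over number fields, Palm \cite{Pa12} proved Weyl laws for mixed types.

Two difficulties arise.
\begin{itemize}
\item The continuous spectrum and the weighted orbital integrals no longer vanish. This is the obstacle to square-free level pointed out in \cite[Remark 1.1]{LPW}. We compute these terms exactly at non-square level. At square level they can be the main term, and they can reverse the sign.
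\item The sign is not visible in a sum of class numbers with oscillating coefficients. For Maass type only involutions contribute to the main term. When other torsion classes contribute, we show that their orbital integrals form a positive definite function on a group of roots of unity, apart from three explicit obstructions.
\end{itemize}
We use the trace formula of Gelbart--Jacquet \cite{GJ79}. Newforms are isolated by the local form of an inversion due to Skoruppa--Zagier \cite{SZ88}, which is also the starting point of \cite{Ma23}.

\subsection{Families and Local Factors}\label{Fam}

Let $\F$ be a number field of degree $d$ with ring of integers $\vo$ and absolute discriminant $D_\F$. Put $\kappa=D_\F^{1/2}\Res_{s=1}\zeta_\F(s)$. Divide the real places in any way into a set $\Vh$ of \emph{holomorphic} places and a set $\VM$ of \emph{Maass} places. Let $\VC$ be the set of complex places, and put $S=\VM\cup\VC$ and $r=|S|$. Choose
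\begin{itemize}
\item an integer $k_v\ge1$ for each $v\in\Vh$;
\item a real even $g_v\in C_c^\infty(\R)$ for each $v\in S$, and put $h_v(t)=\int g_v(x)e^{itx}dx$;
\item a non-zero, even, finitely supported $w_v:\Z\to\R_{\ge0}$ for each $v\in\VC$, and put $\widehat w_v(z)=\sum_m w_v(m)z^m$.
\end{itemize}
Write $\pi_\chi$ for the representation of $\PGL_2$ unitarily induced from $(\chi,\chi^{-1})$, and $D_{2k}$ for the discrete series of weight $2k$. On infinite-dimensional irreducible unitary representations define
\[
H_v(\pi_v)=\begin{cases}
1 & v\in\Vh,\ \pi_v=D_{2k_v},\\
h_v(t) & v\in\VM,\ \pi_v=\pi_\chi,\ \chi=|\cdot|^{it}\text{ or }\sgn|\cdot|^{it},\\
w_v(m)h_v(t) & v\in\VC,\ \pi_v=\pi_\chi,\ \chi(z)=(z/|z|)^m|z|^{it},
\end{cases}
\]
and $H_v(\pi_v)=0$ in the remaining cases. For a non-zero ideal $\vn\subset\vo$ the \emph{bias} is
\[
B(H,\vn)=\sum_\pi\varepsilon(\tfrac12,\pi)\prod_{v\mid\infty}H_v(\pi_v),
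\]
where $\pi$ runs over the cuspidal representations of $\PGL_2(\A)$ of conductor $\vn$. We write $H_T$ for the weight obtained on replacing each $h_v(t)$ by $h_v(t/T)$.

Two finite sets govern the answer.
\begin{itemize}
\item $\cB$ is the set of $\beta\in\F^\times/(\F^\times)^2$ that are positive at $\Vh$ and negative at $\VM$, and for which $\beta\vn$ is the square of a fractional ideal.
\item $\Sigma$ consists of $\Vh$, the primes with $\ord_\vp\vn$ odd, and the primes with $\Nr(\vp)=\ord_\vp\vn=2$. These are the places where our conditions exclude all principal series.
\end{itemize}

Let $\E$ be a quadratic \'etale $\F$-algebra and $\E^1$ its group of elements of norm one. For $\E=\F\times\F$ we identify $\E^1$ with $\F^\times$. If $\E$ is a field with quadratic character $\eta_\E$, put
\[
\cL(\E)=(D_\E/D_\F)^{1/2}L(1,\eta_\E).
\]
For $\xi\in\E^1-\{-1\}$ put $\tau=2-\xi-\xi^{-1}\in\F$. We define local factors $\Phi_v(\xi)=\Phi_v^\E(\xi)$ as follows.

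At a prime $\vp$ let $q=\Nr(\vp)$, $\nu=\ord_\vp(4-\tau)$ and $\delta=\ord_\vp D_{\E/\F}$. Let $\eta=1,-1,0$ according as $\vp$ is split, inert or ramified in $\E$. Put $A_n=0$ unless
\begin{equation}\label{Cond}
0\le n\le\ord_\vp\tau\quad\text{and}\quad \nu+n\equiv\delta\pmod 2,
\end{equation}
and under these conditions put
\[
A_0=q^{-\nu/2}\Big(1+(q-\eta)\frac{q^{(\nu-\delta)/2}-1}{q-1}\Big),\qquad
A_n=q^{(n-\delta)/2}\Big(1-\frac\eta q\Big)\quad(n\ge1).
\]
Then $\Phi_\vp(\xi)=A_n-A_{n-2}$ with $n=\ord_\vp\vn$. At an infinite place, writing $\xi=(\xi_v,\xi_v^{-1})$ if $\E_v$ is split, put
\[
\Phi_v(\xi)=\begin{cases}
\pi^{-1}\cos\big((k_v-\frac12)\phi\big) & v\in\Vh,\ \E_v=\C,\ \xi=e^{i\phi},\ |\phi|<\pi,\\
g_v(\log\xi_v) & v\in\VM,\ \E_v\text{ split},\ \xi_v>0,\\
(4\pi)^{-1}g_v(\log|\xi_v|)\,\widehat w_v(\xi_v/|\xi_v|) & v\in\VC,\\
0 & \text{otherwise}.
\end{cases}
\]
Finally, if $\cB\ne\emptyset$, $\vn$ is square-free and $k_v=1$ for all $v\in\Vh$, put
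\[
R(H)=|\Cl_+(\F)/\Cl_+(\F)^2|\prod_{v\in\VM}h_v(i/2)\prod_{v\in\VC}\big(w_v(0)h_v(i)+w_v(1)h_v(0)\big),
\]
where $\Cl_+(\F)$ is the narrow class group. In all other cases put $R(H)=0$.

\subsection{Main Results}

\begin{theorem}\label{Main}
(1) If $\cB=\emptyset$, then $B(H,\vn)=0$.

\noindent(2) If $\vn$ is not the square of an ideal, then
\begin{equation}\label{Exact}
B(H,\vn)=\sum_\E\cL(\E)\sum_{\xi\in\E^1-\{-1\}}\prod_v\Phi_v(\xi)+C(H)-R(H),
\end{equation}
where $\E$ runs over the quadratic field extensions of $\F$. We have $C(H)=0$ unless $\Sigma=\{\vp\}$ with $\vp\parallel\vn$, in which case
\[
C(H)=\kappa\log\Nr(\vp)\sum_{\xi\in\F^\times,\ \ord_\vp\xi\ \mathrm{odd}}\Nr(\vp)^{-|\ord_\vp\xi|/2}\prod_{v\ne\vp}\Phi_v^{\F\times\F}(\xi).
\]
These sums have finitely many non-zero terms.
\end{theorem}

The setting of \cite{LPW} is $S=\emptyset$ and $\vn=\mathfrak{N}^3$. There $C(H)=R(H)=0$, and the term indexed by $(u,n)$ in their formula corresponds to $\tau=n^2uN$.

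To state the result on signs, define
\begin{equation}\label{bDef}
b(\vn)=\sum_{\substack{\beta\in\cB-\{-1\}\\ \E=\F(\sqrt{-\beta})}}\cL(\E)\prod_\vp\Phi_\vp^\E(1)+b_0,\qquad
c_H=\pi^{-|\Vh|}\prod_{v\in S}g_v(0)\prod_{v\in\VC}\frac{\widehat w_v(1)}{4\pi}.
\end{equation}
Here $b_0=0$ unless $\vn=\vm^2$ and $\Sigma$ is a single finite prime $\vp$, in which case
\[
b_0=\kappa\,(1-2^{-\ord_\vp2})\,\varphi^*(\vm\vp^{-1})\log2 .
\]
We write $\varphi^*(\vm)$ for the number of primitive characters of $(\vo/\vm)^\times$.

\begin{definition}
The weight $H$ is \emph{balanced} if $\VM\ne\emptyset$, or if for some $v\in\VC$ the function $\widehat w_v$ vanishes at all roots of unity $\zeta\ne1$ of degree at most $2d$ and $\sum_m(-1)^mm^2w_v(m)=0$.
\end{definition}

Balanced weights exist over every number field. At a complex place one may take $\widehat w_v(z)=|1+z+\dots+z^{M-1}|^4$ on $|z|=1$, with $M$ sufficiently divisible. Some condition of this kind is needed at square level: if $\vn=\vo$, $\VM=\emptyset$ and each $w_v$ is supported on one pair $\pm m$, then all the root numbers are equal.

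\begin{theorem}\label{Sign}
Let $\F$ and $\vn$ be arbitrary, and let $H$ be balanced with all $g_v(0)>0$.

\noindent(1) If $\Sigma\ne\emptyset$, then
\[
B(H_T,\vn)=b(\vn)\,c_H\,T^r-R(H_T)\qquad(T\ge T_0),
\]
where $R(H_T)=O(1)$ and $T_0$ depends only on $d$ and the supports of the $g_v$. Every term of $b(\vn)$ is non-negative. The term of $\beta$ vanishes if and only if $-\beta$ is a square in $\F_\vp$ for some $\vp$ with $\Nr(\vp)=\ord_\vp\vn=2$.

\noindent(2) If $\Sigma=\emptyset$, then $\vn=\vm^2$ with $\varphi^*(\vm)>0$, and
\[
B(H_T,\vn)=-d\,\kappa\,\varphi^*(\vm)\,c_H\,T^r\log T+O(T^r).
\]
In particular, for large $T$ the bias is negative if and only if there is a unitary Eisenstein series of conductor $\vn$ with non-zero weight $H_T$.
\end{theorem}

When there is one continuous parameter and it belongs to a real place, the smoothing can be removed.

\begin{theorem}\label{Sharp}
Let $\F$ be totally real, $\VM=\{v_0\}$, and $\vn$ arbitrary. Let $B^\sharp(T,\vn)$ be the bias with $h_{v_0}$ replaced by the characteristic function of $|t|\le T$. If $\Sigma\ne\emptyset$, then
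\[
B^\sharp(T,\vn)=\pi^{-d}\,b(\vn)\,T+O(T/\log T).
\]
If $\Sigma=\emptyset$, so that $\F=\Q$ and $\vn=(M^2)$, then $B^\sharp(T,\vn)=-\pi^{-1}\varphi^*(M)\,T\log T+O(T)$.
\end{theorem}

Over $\Q$ this gives the counterpart for Maass forms of Martin's theorem \cite{Ma23}.

\begin{corollary}\label{MainQ}
Let $B^\sharp(T,N)$ be the sum of the root numbers of the Maass newforms for $\Gamma_0(N)$ with eigenvalue at most $1/4+T^2$.
\begin{itemize}
\item[(1)] If $N$ is not a square, let $h$ and $\epsilon>1$ be the class number and fundamental unit of $\E=\Q(\sqrt N)$. Then
\[
B^\sharp(T,N)=c(N)\,\frac{h\log\epsilon}{\pi}\,T+O(T/\log T),\qquad c(N)=2\prod_p\Phi_p^\E(1)\ge0,
\]
and $c(N)=0$ exactly when $N\equiv4\pmod{32}$. For square-free $M>1$ we have $c(M^3)=\varphi(M)c(M)$, and $c(M)=2,4,1$ for $M\equiv1\ (8)$, $M\equiv5\ (8)$, $M\equiv2,3\ (4)$ respectively.
\item[(2)] If $N=M^2$ with $M\equiv2\pmod4$, then $B^\sharp(T,N)=\frac{\log2}{2\pi}\varphi^*(M/2)\,T+O(T/\log T)$.
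\item[(3)] If $N=M^2$ with $M\not\equiv2\pmod4$, then $B^\sharp(T,N)=-\frac1\pi\varphi^*(M)\,T\log T+O(T)$.
\end{itemize}
\end{corollary}

Our last result covers unbalanced weights, such as Hilbert or Bianchi forms of one fixed type. Call a root of unity $\zeta\ne\pm1$ \emph{attached} to $\vn$ if $\zeta+\zeta^{-1}\in\F$ and $(2-\zeta-\zeta^{-1})\vn$ is the square of an ideal.

\begin{theorem}\label{Tors}
Suppose that $\VM=\emptyset$, all $g_v(0)>0$, and $\vn$ is not a square. Then $B(H_T,\vn)=b^*T^r-R(H_T)$ for $T\ge T_0$, with $b^*$ independent of $T$. If no root of unity is attached to $\vn$, then $b^*=b(\vn)c_H$. In general $b^*\ge0$, unless some attached $\zeta$ satisfies one of the following:
\begin{itemize}
\item[(a)] its order is a power of $2$;
\item[(b)] $\Nr_{\F/\Q}(\zeta+\zeta^{-1})=-1$;
\item[(c)] its order is $\Nr(\vp)+1$ for a prime $\vp\mid2$ with $\vp^2\parallel\vn$.
\end{itemize}
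If $\F$ is totally real, then $B(H,\vn)\ge0$ with the same exceptions.
\end{theorem}

Over a totally complex field there is thus no exceptional level of odd norm. None of (a), (b), (c) can be omitted, as we show in \S\ref{Neg}. In particular the bias of \cite{LPW} can be negative: it equals $-1$ in weight $(2,4)$ and level $2^3$ over $\Q(\sqrt{41})$.

\begin{remark}
We do not obtain a sharp cutoff when $r\ge2$ or $\VC\ne\emptyset$. In those cases the known bounds for the number of forms near the boundary exceed the main term. We also do not treat unbalanced weights at square level.
\end{remark}

\subsection{Notation and Convention}

Let $G=\PGL_2$, $G_v=G(\F_v)$, and let $\K_v$ be the standard maximal compact subgroup, with its probability measure. Put $a(y)=\left(\begin{smallmatrix}y&0\\0&1\end{smallmatrix}\right)$ and $n(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$. We write $|\cdot|$ for the usual absolute value on $\C$ and $|\cdot|_v$ for the module of $\F_v$. For $v\mid\infty$ put $d_v=[\F_v:\R]$ and $\|(x,y)\|_v=(|x|^2+|y|^2)^{d_v/2}$. At a prime put $\|(x,y)\|_\vp=\max(|x|_\vp,|y|_\vp)$, and let $\varpi$ be a uniformizer.

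For $v\mid\infty$ the measure $dx$ is $d_v$ times Lebesgue measure and $d^\times x=dx/|x|_v$. At a prime, $\vo_\vp$ and $\vo_\vp^\times$ have volume one. Then the group of idele classes of norm one has volume $\kappa$. The measure on $G_v$ is $d^\times y\,dx\,dk$ in the coordinates $a(y)n(x)k$. The torus $\mathbf T_v=\E_v^\times/\F_v^\times$ has the quotient measure, so that $\Vol(\E^\times\A^\times\backslash\A_\E^\times)=2\cL(\E)$ when $\E$ is a field.

Let $X$ be the group of unitary Hecke characters, with the measure $dt$ on each line $\chi|\cdot|_\A^{it}$. For a function of $\chi$, a prime denotes the derivative at $s=0$ along $\chi|\cdot|^s$. We write $L$ for finite $L$-functions and $\Lambda$ for the product of the local factors at all places. Implied constants may depend on $\F$, $\vn$ and $H$.

\section{A Reduced Form of the Trace Formula}

\subsection{The Formula of Gelbart and Jacquet}

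Let $f=\otimes f_v\in C_c^\infty(G(\A))$ be $\K$-finite, and let $f_v^\K$ be the average of $f_v$ under conjugation by $\K_v$. By Hilbert's Theorem 90, the map $\gamma\mapsto\xi=-\gamma/\bar\gamma$ is a bijection from $\E^\times/\F^\times$ to $\E^1$, and $\tau=(\Tr\gamma)^2/\det\gamma$. The identity corresponds to $\xi=-1$ and the involution to $\xi=1$. For $\xi\ne-1$ put
\[
O_v(\xi)=|4-\tau|_v^{1/2}\int_{\mathbf T_v\backslash G_v}f_v(x^{-1}\gamma x)\,dx .
\]
On the split torus $O_v$ extends smoothly to $\xi=-1$, and
\begin{equation}\label{Split}
O_v(\xi)=|\xi|_v^{1/2}\int_{\F_v}f_v^\K(a(-\xi)n(x))\,dx,\qquad
\Tr\pi_\chi(f_v)=\chi(-1)\int_{\F_v^\times}O_v(\xi)\chi(\xi)\,d^\times\xi .
\end{equation}
The weighted orbital integral is
\[
W_v(\xi)=2|\xi|_v^{1/2}\int_{\F_v}f_v^\K(a(-\xi)n(x))\log\Big\|\Big(1,\frac{x}{1+\xi^{-1}}\Big)\Big\|_v\,dx\qquad(\xi\ne-1).
\]

The global intertwining operator $\pi_\chi\to\pi_{\chi^{-1}}$ is $\mathbf m(\chi)\otimes_v\cR_v(\chi_v)$, where $\mathbf m(\chi)=\Lambda(1,\chi^{-2})/\Lambda(1,\chi^2)$. The normalized operators $\cR_v$ are unitary for unitary $\chi_v$. On each $\K_v$-type they are rational in $s$, or in $q^{-s}$ at a prime, so $\cR_v^{-1}\cR_v'$ is bounded there on the unitary axis. Put
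\[
\psi_v(\chi)=\Tr\big(\cR_v(\chi)^{-1}\cR_v'(\chi)\pi_\chi(f_v)\big).
\]
This is a Schwartz function on the dual of $\F_v^\times$, and it is zero for almost all $v$.

\begin{theorem}[{\cite[Theorem 6.33 and \S7]{GJ79}}]\label{TF}
The sum $I(f)$ of $\Tr\pi(f)$ over all cuspidal and one-dimensional automorphic representations of $G(\A)$ equals
\[
\Vol(G(\F)\backslash G(\A))f(1)+I_{\rm ell}+I_{\rm hyp}+I_{\rm uni}+I_{\rm cont},
\]
where
\begin{align*}
I_{\rm ell}&=\sum_{\E\ \mathrm{field}}\cL(\E)\sum_{\xi\in\E^1-\{-1\}}\prod_vO_v(\xi),\\
I_{\rm hyp}&=\frac\kappa2\sum_{\xi\in\F^\times-\{-1\}}\sum_uW_u(\xi)\prod_{v\ne u}O_v(\xi),\\
I_{\rm uni}&=D_\F^{1/2}\ \underset{s=1}{\mathrm{f.p.}}\int_{\A^\times}f^\K(n(y))|y|_\A^s\,d^\times y,\\
I_{\rm cont}&=\frac1{4\pi}\int_X\Big(\frac{\mathbf m'}{\mathbf m}(\chi)\Tr\pi_\chi(f)+\sum_u\psi_u(\chi_u)\prod_{v\ne u}\Tr\pi_{\chi_v}(f_v)\Big)d\chi+\frac14\sum_{\chi^2=1}\Tr\pi_\chi(f).
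\end{align*}
Here $u$ runs over all places and $\mathrm{f.p.}$ is the constant term of the Laurent expansion.
\end{theorem}

\subsection{A Place without Principal Series}

For a Schwartz--Bruhat function $\Psi$ on the group $\A^\times$, Poisson summation reads
\begin{equation}\label{Poisson}
\frac1{2\pi}\int_X\int_{\A^\times}\Psi(y)\chi(y)\,d^\times y\,d\chi=\kappa\sum_{\xi\in\F^\times}\Psi(\xi).
\end{equation}
Define $\Psi_u$ by $\psi_u(\chi)=\chi(-1)\int\Psi_u(\xi)\chi(\xi)d^\times\xi$.

The integral in $I_{\rm uni}$ is $\zeta_\F(s)$ times a finite product of local factors, whose values at $s=1$ are the $O_v(-1)$. Hence, if $O_u(-1)=0$ at some place $u$, then
\begin{equation}\label{Uni}
I_{\rm uni}=\kappa\int_{\F_u}f_u^\K(n(x))\log|x|_u\,dx\prod_{v\ne u}O_v(-1).
\end{equation}

\begin{proposition}\label{Red}
Suppose that $\Tr\pi_\chi(f_u)=0$ for all unitary $\chi$ at some place $u$. Then $W_u$ extends continuously to $\F_u^\times$, the function $J_u=W_u+\Psi_u$ is bounded, and
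\begin{equation}\label{RedTF}
I(f)=\Vol(G(\F)\backslash G(\A))f(1)+I_{\rm ell}+\frac\kappa2\sum_{\xi\in\F^\times}J_u(\xi)\prod_{v\ne u}O_v(\xi).
\end{equation}
The last sum vanishes if there is a second such place.
\end{proposition}

\begin{proof}
By (\ref{Split}), $O_u$ vanishes on the split torus. We may therefore replace the logarithm in $W_u$ by $\log\|(1+\xi^{-1},x)\|_u$. This gives a continuous extension of compact support, and (\ref{Uni}) becomes the term $\xi=-1$ missing from $I_{\rm hyp}$. In $I_{\rm hyp}$ and $I_{\rm cont}$ only the summands indexed by $u$ survive. Apply (\ref{Poisson}) to $\Psi_u\otimes\bigotimes_{v\ne u}O_v$.
\end{proof}

\section{Computation of Spectral Side}

We choose $f_v$ so that, for every infinite-dimensional irreducible unitary $\pi$,
\begin{equation}\label{Want}
\Tr\pi(f_v)=\varepsilon(\tfrac12,\pi)\cdot\begin{cases}H_v(\pi)&v\mid\infty,\\ \one[\pi\text{ has conductor }\vn\vo_\vp]&v=\vp.\end{cases}
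\end{equation}
The local root numbers do not depend on the additive character. We have $\varepsilon(\frac12,\pi_\chi)=\chi(-1)$ and $\varepsilon(\frac12,D_{2k})=(-1)^k$.

\subsection{Test Functions at Archimedean Places}\label{ArchTest}

Let $\sigma$ be an irreducible representation of the identity component $\K_v^\circ$. Let $\Delta_\sigma$ be the Casimir operator on the associated bundle over the hyperbolic space $G_v^\circ/\K_v^\circ$, normalized to have the principal symbol of the positive Laplacian. Let $h$ be the Fourier transform of an even $g\in C_c^\infty([-\ell,\ell])$, and let $c\in\R$. The operator
\[
h\big(\sqrt{\Delta_\sigma+c}\big)=\int g(x)\cos\big(x\sqrt{\Delta_\sigma+c}\big)dx
\]
has a smooth kernel, supported within distance $\ell$ of the diagonal by finite propagation speed. Taking the trace in the fibre gives a $\K_v$-finite $f_{\sigma,c}\in C_c^\infty(G_v^\circ)$, supported on elements moving the base point by at most $\ell$, with
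\[
\pi(f_{\sigma,c})=(\dim\sigma)^{-1}h\big(\sqrt{\lambda_\pi+c}\big)\,\mathrm{pr}_\sigma .
\]
Here $\lambda_\pi$ is the Casimir eigenvalue and $\mathrm{pr}_\sigma$ is the isotypic projection. For $j\ge0$ let $\sigma_j$ be the character of weight $2j$ if $v$ is real, and the representation of dimension $2j+1$ if $v$ is complex.

\emph{For $v\in\VM$} take $h=h_v$ and $f_v(x)=f_{\sigma_0,-1/4}(a(-1)x)$. The element $a(-1)$ acts on the weight zero vector of $\pi_\chi$ by $\chi(-1)$, and the discrete series have no such vector. This gives (\ref{Want}). The trace on $\chi\circ\det$ is $\chi(-1)h_v(i/2)$.

\emph{For $v\in\Vh$} we use the usual pseudo-coefficient (compare \cite{DL71}). With $k=k_v$, $c=k(k-1)$ and a fixed $h$ with $h(0)=1$, put $f_v=(-1)^k(f_{\sigma_k,c}-f_{\sigma_{k-1},c})$. The only infinite-dimensional representation containing exactly one of the two weights is $D_{2k}$, for which $\lambda_\pi=-c$. This gives (\ref{Want}). The trace on a character is $\one[k=1]$.

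\emph{For $v\in\VC$} take $h=h_v$ and
\[
f_v=\sum_{j\ge0}(-1)^jw_v(j)\big(f_{\sigma_j,j^2-1}-f_{\sigma_{j-1},j^2-1}\big),\qquad f_{\sigma_{-1},-1}:=0 .
\]
The representation with parameters $(m,t)$ has $\lambda_\pi=1+t^2-m^2$, and it contains $\sigma_j$ once if $j\ge|m|$ and not otherwise. This gives (\ref{Want}). The trace on the trivial representation is $w_v(0)h_v(i)+w_v(1)h_v(0)$.

For the weight $H_T$ with $T\ge1$, and for $v\in S$, the construction gives, for unitary $\chi$ with parameter $t$,
\begin{equation}\label{Bounds}
\|\pi_\chi(f_v)\|\ll_A(1+|t|/T)^{-A},\qquad \sup|f_v|\ll T^{1+d_v},\qquad \ell\ll T^{-1}.
\end{equation}
The second bound follows from the first by Plancherel inversion, because only finitely many $\K_v$-types occur.

\subsection{Test Functions at Finite Places}

For $n\ge0$ let $\iota_n=\left(\begin{smallmatrix}0&1\\\varpi^n&0\end{smallmatrix}\right)$, let $\K_0[\vp^n]\subset\K_\vp$ be the usual congruence subgroup, and put
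\[
f^{(n)}=\Vol(\K_0[\vp^n])^{-1}\one_{\iota_n\K_0[\vp^n]} .
\]
Put $f^{(n)}=0$ for $n<0$. We take $f_\vp=f^{(n)}-f^{(n-2)}$ with $n=\ord_\vp\vn$.

Let $\pi$ have conductor $\vp^c$ and new vector $e_0$. The vectors $e_j=\pi(a(\varpi^{-j}))e_0$ with $0\le j\le n-c$ form a basis of the $\K_0[\vp^n]$-invariants \cite{Ca73}, and $\pi(\iota_c)e_0=\varepsilon(\frac12,\pi)e_0$ \cite[\S3.2]{Sc02}. Hence $\pi(\iota_n)e_j=\varepsilon(\frac12,\pi)e_{n-c-j}$. So $\Tr\pi(f^{(n)})$ is $\varepsilon(\frac12,\pi)$ if $n-c$ is even and non-negative, and is zero otherwise. This gives (\ref{Want}). The trace of $f_\vp$ on $\chi\circ\det$ is $\chi(\varpi)^n$ if $\chi$ is unramified and $n\le1$, and is zero otherwise.

\subsection{Global Computation}

Choose $\beta_0\in\F^\times$ negative at $\VM$ and positive at $\Vh$. For a character $\chi$ of $\Cl_+(\F)/\Cl_+(\F)^2$ put
\[
\vartheta(\chi)=\chi(\vn)\prod_{v\in\VM}\chi_v(-1).
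\]
This is the value of $\chi$ on the ideal $\beta_0\vn$. So $\vartheta$ is trivial if and only if $\beta_0\vn$ is a square in $\Cl_+(\F)$, that is, if and only if $\cB\ne\emptyset$.

Twisting by $\chi$ preserves the conductor and the weight $H$, and multiplies the root number by $\vartheta(\chi)$. This proves Theorem \ref{Main} (1). By the traces computed above and orthogonality of characters, the one-dimensional representations contribute $R(H)$ to $I(f)$. Therefore
\begin{equation}\label{Spec}
I(f)=B(H,\vn)+R(H).
\end{equation}
By (\ref{Want}), every $u\in\Sigma$ satisfies the hypothesis of Proposition \ref{Red}.

\section{Computation of Geometric Side}

\subsection{Archimedean Places}

\begin{lemma}\label{ArchOrb}
For $v\mid\infty$ we have $O_v=\Phi_v$. For $v\in\Vh$ we have $J_v(\xi)=0$ when $\xi>0$.
\end{lemma}

\begin{proof}
On the split torus, apply Mellin inversion to (\ref{Split}) and (\ref{Want}). For $v\in\VM$ the function $f_v$ is supported on negative determinants, so $O_v=0$ on the compact torus.

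Let $v\in\Vh$ and $\gamma=e^{i\theta}$ with $0<\theta<\pi$. The measure on $\mathbf T_v$ is $2d\theta$, and $|4-\tau|^{1/2}$ times the character of $D_{2j}$ is $-2\sin((2j-1)\theta)$. Weyl's integration formula gives
\[
-2\int_0^\pi O_v\,\sin((2j-1)\theta)\,d\theta=(-1)^{k_v}\one[j=k_v]\qquad(j\ge1).
\]
Since $O_v$ is invariant under $\theta\mapsto\pi-\theta$, it equals $(-1)^{k_v-1}\pi^{-1}\sin((2k_v-1)\theta)$. Substituting $\theta=(\pi+\phi)/2$ gives $\Phi_v$.

This $f_v$ is supported on positive determinants. So $W_v(\xi)=0$ for $\xi>0$. Also $\psi_v(\chi\sgn)=\psi_v(\chi)$, which means that $\Psi_v(\xi)=0$ for $\xi>0$.
\end{proof}

\subsection{Non-Archimedean Places}

We count on the tree of $G_\vp$, in the manner of \cite{La80}. Let $\vO_c\subset\E_\vp$ be the order of conductor $\vp^c$ and put $s(c)=[\vO_0^\times:\vO_c^\times]$. Thus $s(0)=1$ and $s(c)=q^{c-1}(q-\eta)$ for $c\ge1$.

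\begin{lemma}\label{FinOrb}
The normalized orbital integral of $f^{(n)}$ is $A_n$, so that $O_\vp=\Phi_\vp$. The congruence in (\ref{Cond}) is equivalent to $\ord_\vp\det\gamma\equiv n\pmod2$, and (\ref{Cond}) implies $\nu+n\ge\delta$.
\end{lemma}

\begin{proof}
The discriminant $(\tau-4)\det\gamma$ of $\gamma$ has valuation congruent to $\delta$ modulo $2$. This proves the equivalence.

The group $G_\vp$ is transitive on ordered pairs of vertices at distance $n$. The stabilizer of the standard pair is $\K_0[\vp^n]$, and $\iota_n$ swaps that pair. The $\mathbf T_\vp$-orbits of vertices are represented by the lattices $\vO_c$, whose stabilizers have volume $s(c)^{-1}$. So the orbital integral is the sum of $s(c)$ over those $c$ for which $\gamma$ moves $[\vO_c]$ by distance $n$ and $\gamma^2$ fixes it.

Scale $\gamma$ to lie in $\vO_c-\vp\vO_c$. The distance is then $\ord_\vp\det\gamma$. If this is $n$, the identity $\gamma^2=(\Tr\gamma)\gamma-\det\gamma$ shows that $\gamma^2$ fixes the vertex if and only if $\Tr\gamma\in\vp^n$, that is, $\ord_\vp\tau\ge n$. Hence the integral vanishes unless (\ref{Cond}) holds.

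Assume (\ref{Cond}) and scale $\gamma$ so that $\ord_\vp\det\gamma=n$. Then $\Tr\gamma\in\vp^n$ and $\vo_\vp[\gamma]=\vO_{c_0}$ with $2c_0+\delta=\nu+n$. If $n=0$, every $c\le c_0$ contributes, and $q^{-\nu/2}\sum_{c\le c_0}s(c)=A_0$. If $n\ge1$ and $c<c_0$, then $\gamma$ is congruent to a scalar modulo $\vp\vO_c$, and this scalar lies in $\vp$. So only $c=c_0$ contributes. We get $q^{-\nu/2}s(c_0)=A_n$; this holds for $c_0=0$ too, since then $\delta>0$ and $\eta=0$.
\end{proof}

We may replace $f_\vp$ by any function with the same orbital integrals, since it then has the same traces.

\begin{lemma}\label{FinJ}
Let $\vp\in\Sigma$ and $n=\ord_\vp\vn$. After such a replacement the following hold, and $f_\vp(1)=0$ if $n$ is odd.
\begin{itemize}
\item[(1)] If $n=1$, then $J_\vp(\xi)=2q^{-|j|/2}\log q$ when $j=\ord_\vp\xi$ is odd, and $J_\vp(\xi)=0$ otherwise.
\item[(2)] If $n\ge3$ is odd, then $J_\vp=0$.
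\item[(3)] If $q=n=2$, then $J_\vp$ is supported on $\vo_\vp^\times$ and $J_\vp(1)=2(1-2^{-e})\log2$, where $e=\ord_\vp2$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Up to scalars, the elements of $\iota_1\K_0[\vp]$ have Eisenstein characteristic polynomials. So $W_\vp=0$. For ramified $\chi$ we have $\pi_\chi(f_\vp)=0$. For unramified $\chi$ put $y=\chi(\varpi)q^{-1/2}$ and $y_*=\chi(\varpi)^{-1}q^{-1/2}$. Describe a $\K_0[\vp]$-invariant vector by its values at $1$ and $\iota_0$. The spherical vector and its translate by $\iota_1$ are the columns of
\[
Q(y)=\begin{pmatrix}1&y^{-1}\\1&y\end{pmatrix}.
\]
On this space $\pi_\chi(f_\vp)=Q(y)\iota_0Q(y)^{-1}$, and $\cR_\vp(\chi)$ is a scalar multiple of $Q(y_*)Q(y)^{-1}$. The scalar does not affect $\psi_\vp$, because $\Tr\pi_\chi(f_\vp)=0$. We have
\[
\Tr\big(Q(y)^{-1}\,y\partial_yQ(y)\,\iota_0\big)=\frac{2y}{1-y^2},\qquad y'=-y\log q,\qquad y_*'=y_*\log q .
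\]
The assertion follows, since
\[
\psi_\vp(\chi)=2\log q\Big(\frac{y}{1-y^2}+\frac{y_*}{1-y_*^2}\Big)=2\log q\sum_{j\text{ odd}}q^{-|j|/2}\chi(\varpi)^j .
\]

(2) For odd $j\ge1$ put $\tilde f^{(j)}=q^{(j-1)/2}\one[\ord_\vp\tau\ge j]\,f^{(1)}$. As $\tau$ is a class function, Lemma \ref{FinOrb} shows that $\tilde f^{(j)}$ and $f^{(j)}$ have the same orbital integrals. Take $f_\vp=\tilde f^{(n)}-\tilde f^{(n-2)}$; for $n=3$ this is the test function of \cite{LPW}. Again $W_\vp=0$.

We claim that $\int f_\vp(x_1n(z)x_2)dz=0$ for all $x_1,x_2\in G_\vp$. This implies $\pi_\chi(f_\vp)=0$, hence $\Psi_\vp=0$. The function $f_\vp$ is invariant under conjugation by the normalizer of $\K_0[\vp]$, and $G_\vp$ is the product of the Borel subgroup and this normalizer. So we may assume $x_2=1$, and after a translation in $z$ that $x_1\in\iota_1\K_0[\vp]$. Scale $x_1$ so that $\ord_\vp\det x_1=1$. Now $x_1n(z)\in\iota_1\K_0[\vp]$ exactly for $z\in\vo_\vp$. The lower left entry of $x_1$ has valuation one, so $\Tr(x_1n(z))$ is uniformly distributed in $\vp$. Thus $\ord_\vp\tau\ge j$ on a set of measure $q^{-(j-1)/2}$. The integral of $\tilde f^{(j)}$ is therefore independent of $j$, which proves the claim.

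(3) The group $\K_\vp$ acts through $S_3$ on the three neighbours of its fixed vertex. A conjugate of $f^{(2)}$ is $6$ times the characteristic function of the preimage of one transposition. Averaging over $\K_\vp$, we may take $f_\vp=-\sgn\cdot\one_{\K_\vp}$, with $\sgn$ the sign character of $S_3$. Since $\int_{\vo_\vp}\sgn(n(z))dz=0$, we get $\Psi_\vp=0$ as in (2). The function $W_\vp$ is supported on units. The value $f_\vp(a(-1)n(2x))$ is $1$ for $|x|_\vp=2^e$, is $-1$ for $|x|_\vp<2^e$, and is zero otherwise. Hence
\[
W_\vp(1)=2^{1-e}\log2\,\Big(e2^{e-1}-\sum_{c=1}^{e-1}c2^{c-1}\Big)=2^{1-e}(2^e-1)\log2. \qedhere
\]
\end{proof}

\subsection{Global Computation}

\begin{proof}[Proof of Theorem \ref{Main} (2)]
Let $u=\vp$ be a prime with $\ord_\vp\vn$ odd. Then $f(1)=0$. Insert (\ref{Spec}) and Lemmas \ref{ArchOrb} and \ref{FinOrb} in (\ref{RedTF}). The last term of (\ref{RedTF}) vanishes if $|\Sigma|\ge2$. If $\Sigma=\{\vp\}$, it equals $C(H)$ by Lemma \ref{FinJ} (1) and (2).

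In a non-zero elliptic term, $\tau$ is integral with bounded conjugates, so it has finitely many possible values. If $\tau\ne0$, it determines $\E$ and $\xi^{\pm1}$. If $\tau=0$, then $\E=\F(\sqrt{-\beta})$ with $\beta=\det\gamma\in\cB$. In a non-zero term of $C(H)$, the element $\xi$ is a unit outside $\vp$ and all $\log|\xi_v|$ are bounded. This also leaves finitely many possibilities.
\end{proof}

\section{Determination of the Sign}

There are finitely many algebraic integers of degree at most $2d$ with all conjugates of absolute value at most $2$. By Kronecker's theorem we can thus fix $\rho=\rho(d)>0$ such that a non-zero algebraic integer of degree at most $2d$, with all conjugates of absolute value at most $e^{d\rho}$, is a root of unity.

Passing to $H_T$ replaces $g_v(x)$ by $Tg_v(Tx)$. Choose $T_0$ so that these functions are supported in $[-\rho,\rho]$ for $T\ge T_0$. Then only roots of unity $\xi$ contribute to $I_{\rm ell}$, and each such term is $T^r$ times the corresponding term for $H$.

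If $H$ is balanced, there is a place $v_0\in S$ such that for every $T$
\begin{equation}\label{Bal}
f_{v_0}(1)=0,\qquad O_{v_0}(\xi)=0\quad\text{for every }\E\text{ and every root of unity }\xi\ne1\text{ in }\E^1 .
\end{equation}
This includes $\xi=-1$ on the split torus. For $v_0\in\VM$ it is clear. For $v_0\in\VC$ it follows from Lemma \ref{ArchOrb} and from the fact that the Plancherel density is proportional to $m^2+t^2$.

\subsection{Families without Eisenstein Series}

\begin{lemma}\label{Inv}
The terms of $I_{\rm ell}$ with $\xi=1$ sum to $(b(\vn)-b_0)c_H$. For $\beta\in\cB$ and $\E=\F[x]/(x^2+\beta)$ we have $\Phi_\vp(1)\ge0$, with equality exactly when $q=\ord_\vp\vn=2$ and $\eta=1$. If $\vn=\vm^2$ and $\E=\F\times\F$, then $\Phi_\vp(1)=\varphi^*(\vp^{\ord_\vp\vm})$.
\end{lemma}

\begin{proof}
For $\xi=1$ we have $\Tr\gamma=0$. The parity conditions at the primes and the conditions at the real places say that $\beta=\det\gamma$ lies in $\cB$. This proves the first assertion.

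For $n\le1$ we have $\Phi_\vp(1)=A_n>0$, and for $n\ge3$ we have $\Phi_\vp(1)=(1-q^{-1})A_n>0$. For $n=2$ put $c=(\nu-\delta)/2\ge0$. Then
\[
q^{\nu/2}\Phi_\vp(1)=s(c+1)-\sum_{j=0}^cs(j)=(q-\eta-1)+(q-2)\sum_{j=1}^cs(j),
\]
which proves the second assertion. In the split case the values for $n=0$, $n=2$ and $n=2j\ge4$ are $1$, $q-2$ and $q^{j-2}(q-1)^2$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Sign} (1)]
Apply (\ref{RedTF}) with $u\in\Sigma$. By (\ref{Bal}) and Lemma \ref{Inv}, we have $f(1)=0$ and $I_{\rm ell}=(b(\vn)-b_0)c_HT^r$. It remains to show that the last term of (\ref{RedTF}) is $b_0c_HT^r$. We may assume $\Sigma=\{u\}$.

A contributing $\xi$ is a unit at every prime other than $u$. The product formula gives $|\log|\xi|_u|\le d\rho$, and $d\rho<\log2$ by the choice of $\rho$. So $\xi$ is a global unit, and then a root of unity. By (\ref{Bal}) we have $\xi=1$. Lemmas \ref{ArchOrb} and \ref{FinJ} give $J_u(1)=0$, unless $u=\vp$ with $q=n=2$. In that case $\vn=\vm^2$, and the term is $\frac\kappa2J_\vp(1)\varphi^*(\vm\vp^{-1})c_HT^r=b_0c_HT^r$. The assertions on signs follow from Lemma \ref{Inv}.
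\end{proof}

\subsection{Families with Eisenstein Series}\label{Eis}

\begin{proof}[Proof of Theorem \ref{Sign} (2)]
Now $S$ is the set of all infinite places. We use Theorem \ref{TF} for $H_T$. As above $f(1)=0$, $I_{\rm ell}\ll T^r$ and $R(H_T)\ll1$.

Only finitely many pairs $(\xi,u)$, from a set independent of $T$, occur in $I_{\rm hyp}$. At an infinite place the integrals defining $O_v$ and $W_v$ run over $|x|\ll T^{-1}$, so they are $O(T)$ by (\ref{Bounds}). Thus $I_{\rm hyp}\ll T^r$. Since $O_{v_0}(-1)=0$, formula (\ref{Uni}) applies with $u=v_0$, and we may replace $\log|x|_u$ by $\log|Tx|_u$ in it. Then (\ref{Bounds}) gives $I_{\rm uni}\ll T^r$.

The characters occurring in $I_{\rm cont}$ have conductor dividing $\vm$ and bounded parameters $m_v$. By Dirichlet's unit theorem, those whose parameters $(t_v)\in\R^r$ lie in any given unit cube have measure $O(1)$. We have $\psi_u\ll1$ at a prime, and $\psi_u\ll_A(1+|t_u|/T)^{-A}$ at an infinite place by (\ref{Bounds}). So the terms involving $\psi_u$ are $O(T^r)$. The sum over quadratic characters is $O(1)$. By Stirling's formula,
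\[
\frac{\mathbf m'}{\mathbf m}(\chi)=-2\sum_{v\mid\infty}d_v\log(2+|t_v|)-2\frac{L'}L(1,\chi^2)-2\frac{L'}L(1,\chi^{-2})+O(1).
\]

On a line $\chi|\cdot|_\A^{it}$, the trace of $f$ is a constant multiple of $\prod_vh_v((t_v+d_vt)/T)$. The Fourier transform of this function of $t$ is supported within $O(1/T)$ of the origin. The logarithmic derivatives have polynomial growth on $\mathrm{Re}\,s\ge1$ away from a pole. For each of them we move the contour into the region of absolute convergence and integrate the Dirichlet series term by term. Its frequencies are at least $2\log2$, so every term vanishes for large $T$. A pole occurs only on the finitely many lines through a quadratic character. There we take principal values, and the half residues are $O(1)$. So the two logarithmic derivatives contribute $O(1)$.

Replacing $\log(2+|t_v|)$ by $\log T$ costs $O(T^r)$, by the bound on unit cubes. Finally (\ref{Poisson}), (\ref{Bal}) and Lemma \ref{Inv} give
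\begin{equation}\label{EisCount}
\frac1{2\pi}\int_X\Tr\pi_\chi(f)\,d\chi=\kappa\sum_{\xi\in\F^\times}\prod_vO_v(\xi)=\kappa\,\varphi^*(\vm)\,c_H\,T^r .
\end{equation}
Hence $I_{\rm cont}=-d\kappa\varphi^*(\vm)c_HT^r\log T+O(T^r)$, which proves the formula.

For the last assertion, (\ref{EisCount}) shows that Eisenstein series of conductor $\vn$ and non-zero weight exist if $\Sigma=\emptyset$. If $\Sigma\ne\emptyset$ there are none, and the bias is eventually non-negative by part (1). Indeed $R(H_T)\ne0$ forces $\vn$ to be square-free and $\cB\ne\emptyset$, and then $b(\vn)>0$.
\end{proof}

\subsection{Removal of the Smoothing}

\begin{proof}[Proof of Theorem \ref{Sharp}]
We use test functions with support of logarithmic length, as in B\'erard's bound for the Weyl remainder \cite{Be77}. Fix a Fourier pair $(g_0,h_0)$ as in \S\ref{Fam}, with $g_0$ supported in $[-1,1]$, $h_0\ge0$ on $\R$, $h_0(0)>0$ and $\int h_0=1$. Write $t_\pi$ for the parameter at $v_0$. For fixed weights and bounded level, only finitely many $\pi$ have $t_\pi\notin\R$.

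\emph{Step 1: classes of infinite order.} Let $g=g_{v_0}$ be supported in $[-\ell,\ell]$. The terms of $I_{\rm ell}$ in which $\xi$ is not a root of unity contribute
\begin{equation}\label{Crude}
\ll e^{C\ell}\sup_{|x|\ge\rho}|g(x)|,\qquad C=C(d)\ge1.
\end{equation}
Indeed $|\log|\xi_{v_0}||\ge\rho$, and $\tau$ is integral with all conjugates $O(e^\ell)$, so there are $O(e^{d\ell})$ terms. We have $\cL(\E)\ll D_\E\ll|\Nr(\tau(4-\tau))|$. Moreover $A_0\le3$ always and $A_0\le1$ if $\nu=0$, so $\prod_\vp|O_\vp|\ll\Nr(4-\tau)^2$. The same argument applies if each $f_\vp$ is the characteristic function of an open subgroup of $\K_\vp$, and if $f_{v_0}$ is replaced by $f_{\sigma_0,-1/4}$, for the classes split at $v_0$.

In (\ref{RedTF}) we take $u\in\Vh$ if $d\ge2$. The last sum then vanishes for $d\ge3$. It is supported on $\vo^\times$ if $d=2$, and on $\pm p^\Z$ if $\F=\Q$ and $u=p$. So its terms with $\xi\ne\pm1$ also satisfy (\ref{Crude}).

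\emph{Step 2: short intervals.} The forms being counted satisfy
\begin{equation}\label{LocWeyl}
\#\{\pi:\ |t_\pi-Y|\le1/\log Y\}\ll Y/\log Y\qquad(Y\ge2).
\end{equation}
For $\F=\Q$ this follows from Weyl's law for $\Gamma_0(N)$, in the form $c_2Y^2+c_1Y\log Y+c_0Y+O(Y/\log Y)$; see \cite{Ri04}.

For $d\ge2$ apply (\ref{RedTF}) with the same functions at $\Vh$, with the characteristic function of $\K_0[\vn]$ at the finite places, and with $f_{v_0}=f_{\sigma_0,-1/4}$ formed from
\[
h(t)=h_0(\ell(t-Y))+h_0(\ell(t+Y)),\qquad \ell=(\log Y)/2C .
\]
The spectral terms with real $t_\pi$ all have the same sign. The other spectral terms are $O(e^{\ell/2})$. The identity term is $O(Y/\ell)$ by the Plancherel formula. Since $g\ll1$, Step 1 bounds the split sum and the elliptic classes split at $v_0$ by $O(Y^{1/2})$. The remaining elliptic classes form a finite set independent of $Y$. Their orbital integrals at $v_0$ are constant multiples of
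\[
\int_\R h(t)\frac{\cosh((\pi-2\theta)t)}{\cosh(\pi t)}\,dt\ll1,\qquad0<\theta<\pi
\]
(see \cite[Chapter 10]{Iw02}). This proves (\ref{LocWeyl}).

\emph{Step 3: conclusion.} Return to our test function. Let $h=h_{v_0}$ be the convolution of $\one_{[-T,T]}$ with $\ell h_0(\ell t)$. Then
\[
g(x)=\frac{2\sin Tx}{x}\,g_0(x/\ell),\qquad g(0)=\frac T\pi,\qquad \sup_{|x|\ge\rho}|g(x)|\ll1 .
\]
For real $t$ we have $h(t)-\one_{[-T,T]}(t)\ll_A(1+\ell\,||t|-T|)^{-A}$, and for $|\mathrm{Im}\,t|\le\frac12$ we have $h(t)\ll e^{\ell/2}$. Hence (\ref{LocWeyl}) gives
\[
B^\sharp(T,\vn)=I(f)+O(T/\ell+e^{\ell/2})\qquad(1\ll\ell\ll\log T).
\]

If $\Sigma\ne\emptyset$, take $\ell=(\log T)/2C$. The terms $\xi=1$ in (\ref{RedTF}) give $b(\vn)c_H=\pi^{-d}b(\vn)T$. The other roots of unity give nothing by (\ref{Bal}), and the rest is $O(T^{1/2})$ by Step 1.

If $\Sigma=\emptyset$, take $\ell=\rho$ and repeat \S\ref{Eis} with $\F=\Q$. The estimates for $I_{\rm cont}$ still hold, because $h(t)\ll_A(1+|t|/T)^{-A}$ and $\rho<2\log2$. We have $I_{\rm uni}=0$, as $f_\infty$ is supported on negative determinants. Only the bound $W_\infty(1)\ll T$ needs a new proof. The integral runs over a bounded interval, and $f_{\sigma_0,-1/4}$ is radial. So the Cauchy--Schwarz inequality and the Plancherel formula give
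\[
|W_\infty(1)|^2\ll\int_\R|f_{\sigma_0,-1/4}(n(x))|^2|x|\,dx\ll\|f_\infty\|_2^2\ll\int_\R|h(t)|^2|t|\,dt\ll T^2 .
\]
The main term is $-\varphi^*(M)g(0)\log T$, as claimed.
\end{proof}

\subsection{Positivity of the Torsion Terms}

\begin{proof}[Proof of Theorem \ref{Tors}]
For $T\ge T_0$ the product formula shows that $C(H_T)=0$. So the formula holds with $b^*$ equal to the part of the double sum in (\ref{Exact}) in which $\xi$ is a root of unity.

Fix $\E$ and put $\Phi=\prod_v\Phi_v$. We have $\Phi(1)\ge0$ by Lemma \ref{Inv}. Suppose that $\Phi(\xi_0)\ne0$ for a root of unity $\xi_0\ne\pm1$. For $\tau\ne0$ we have $\ord_\vp\tau\equiv\ord_\vp\det\gamma\pmod 2$, so the parity conditions in (\ref{Cond}) say that $\xi_0$ is attached to $\vn$. In particular $b^*=b(\vn)c_H$ if there is no attached root of unity.

Assume now that (a), (b) and (c) fail for every attached root of unity. As $\vn$ is not a square, $\tau=(1-\xi_0)(1-\xi_0^{-1})$ is not a unit. So the order of $\xi_0$ is a power of a prime $p$. This prime is determined by $\vn$, and it is odd since (a) fails. Let $U$ be the cyclic group of $p$-power roots of unity in $\E^1$. We show that $\Phi$ is positive definite on $U$, that is, its Fourier coefficients are non-negative. This gives $\sum_{\xi\in U}\Phi(\xi)\ge0$, hence $b^*\ge0$. Products of positive definite functions are positive definite, so we treat the factors separately.

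\emph{Finite places.} For $\xi\in U-\{1\}$ the number $4-\tau=(1+\xi)(1+\xi^{-1})$ is a unit, so $\nu=0$. For $\xi=1$ we have $\nu=2e$ with $e=\ord_\vp2$. The parity conditions hold for $\xi_0$, so they hold on all of $U$. Thus every element of $U-\{1\}$ is attached to $\vn$.

The valuation $\ord_\vp\tau$ depends only on the order of $\xi$. It is positive and strictly decreasing in the order if $\vp\mid p$, and it is zero for $\xi\ne1$ if $\vp\nmid p$. So $U_j=\{\xi\in U:\ord_\vp\tau\ge j\}$ is a subgroup. Put $n=\ord_\vp\vn$. If $n$ is even, Lemma \ref{FinOrb} applied to $\xi_0$ and $f^{(0)}$ gives $\delta=0$, and
\[
A_0=1+\lambda\one_{\{1\}},\qquad \lambda=\frac{(1-\eta)(1-q^{-e})}{q-1}\in[0,2).
\]
We distinguish four cases.
\begin{itemize}
\item If $n=0$, then $\Phi_\vp=A_0$. If $n=1$, then $\Phi_\vp$ is a positive multiple of $\one_{U_1}$. Both are positive definite.
\item If $n\ge3$, then $\Phi_\vp$ is a positive multiple of $q\one_{U_n}-\one_{U_{n-2}}$. This is positive definite when $[U_{n-2}:U_n]\le q$. By parity, an element of $U_{n-2}-U_n$ has $\ord_\vp\tau=n-2>0$. If such elements exist, then $\vp\mid p$ and they all have the same order. So the index is $1$, or it is $p\le q$.
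\item If $n=2$ and $\vp\mid p$, then $U_2=U$ by parity and $\lambda=0$. So $\Phi_\vp$ is the positive constant $q-\eta-1$.
\item If $n=2$ and $\vp\nmid p$, then $\Phi_\vp=(q-\eta-\lambda)\one_{\{1\}}-1$. This is positive definite when $|U|\le q-\eta-\lambda$. Reduction modulo $\vp$ shows that $|U|$ divides $q-\eta$, which suffices if $\lambda=0$. Otherwise $\vp\mid2$ and $\eta=-1$. Since (c) fails, $|U|$ is a proper divisor of $q+1$, and $q+1-|U|\ge|U|>\lambda$.
\end{itemize}

\emph{Infinite places.} At a complex place $\Phi_v$ is positive definite because $w_v\ge0$ and $g_v(0)>0$. Write $\xi=\omega^2$ with $\omega\in U$; the map $\xi\mapsto\omega$ is an automorphism of $U$. At a real place $\omega_v=\pm e^{i\phi/2}$, so
\[
\pi\,\Phi_v(\xi)=\sgn(\omega_v+\omega_v^{-1})\,\mathrm{Re}(\omega_v^{2k_v-1}).
\]
The second factor is positive definite. The product of the signs over all real places is the sign of $\Nr_{\F/\Q}(\omega+\omega^{-1})$. For $\omega\ne1$ this is the norm of a unit, and it equals $1$ since (b) fails. This proves $b^*\ge0$.

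Finally let $\F$ be totally real, so that $B(H,\vn)=b^*-R(H)$. We may assume $R(H)\ne0$. Then $\vn$ is square-free, all $k_v=1$ and $\cB\ne\emptyset$. Every $\Phi_v$ is non-negative and the terms of $\cB$ are positive, so $B(H,\vn)>-R(H)$. The characters of $\Cl_+(\F)/\Cl_+(\F)^2$ form a group of order $R(H)$, which acts on the family by twisting and preserves root numbers. The action is free, because a representation with a twisted Steinberg component is not dihedral. So $R(H)$ divides $B(H,\vn)$, and $B(H,\vn)\ge0$.
\end{proof}

\section{Concrete Examples}

\subsection{Maass Forms Over $\Q$}

\begin{proof}[Proof of Corollary \ref{MainQ}]
Here $\kappa=1$ and $\cB=\{-N\}$. If $N$ is not a square, then $\cL(\Q(\sqrt N))=2h\log\epsilon$ by the class number formula. By Lemma \ref{Inv}, $c(N)$ vanishes exactly when $4\parallel N$ and $N$ is a square in $\Q_2$, that is, when $N\equiv4\pmod{32}$.

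Let $N=M$ or $M^3$ with $M>1$ square-free. At an odd $p\mid M$ we have $\Phi_p(1)=1$ or $p-1$ respectively. At the other odd primes $\Phi_p(1)=1$. For both levels, $\Phi_2(1)$ is $1$, $2$ or $\frac12$ according as $2$ is split, inert or ramified. This proves (1).

If $N=M^2$, the sum over $\beta$ in (\ref{bDef}) is empty. If $M\equiv2\pmod4$, then $\Sigma=\{2\}$ and $b_0=\frac12\varphi^*(M/2)\log2$. Otherwise $\Sigma=\emptyset$. Theorem \ref{Sharp} gives (2) and (3).
\end{proof}

\subsection{Negative Bias Over Real Quadratic Fields}\label{Neg}

Take $S=\emptyset$. The three fields below have narrow class number one, so $\cB$ has one element. For a CM extension the functional equation gives $\cL(\E)=\pi^2L(0,\eta_\E)$. In each example $C(H)=R(H)=0$, and exactly one of the conditions of Theorem \ref{Tors} holds.

\medskip
\noindent(a) Let $\F=\Q(\sqrt{41})$, $\vn=(8)$ and $(k_1,k_2)=(1,2)$. The prime $2$ splits in $\F$. The class numbers $h(-328)=4$ and $h(-164)=8$ give $L(0,\eta_\E)=4$ for both $\E=\F(\sqrt{-2})$ and $\E=\F(i)$. For the first field $\xi=1$ contributes, with $\Phi_\vp=\frac12$ at each prime above $2$. For the second $\xi=\pm i$ contribute, with $\Phi_\vp=-2^{-1/2}$. Hence
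\[
B(H,\vn)=4\cdot\tfrac14+4\cdot2\cdot\tfrac12\cos\tfrac\pi4\cos\tfrac{3\pi}4=-1 .
\]

\noindent(b) Let $\F=\Q(\sqrt5)$, $\vn=(\sqrt5)$ and $(k_1,k_2)=(3,3)$. Only $\E=\Q(\zeta_5)$ contributes, and $L(0,\eta_\E)=\frac25$. The factor at $\sqrt5$ is $1$. For $\xi=1$ the factor at $2$ is $\frac32$. For each primitive fifth root of unity the product of the two cosines is $-1$. Hence
\[
B(H,\vn)=\tfrac25\big(\tfrac32-4\big)=-1 .
\]

\noindent(c) Let $\F=\Q(\sqrt2)$, $\vn=(6)$ and $(k_1,k_2)=(2,2)$. Only $\E=\F(\sqrt{-3})$ contributes, and $L(0,\eta_\E)=\frac23$. The factor at $3$ is $1$. The factor at $\sqrt2$ is $3-\frac52$ for $\xi=1$, and is $-1$ for the two primitive cube roots of unity. The product of the cosines is $1$ in each case. Hence
\[
B(H,\vn)=\tfrac23\big(\tfrac12-2\big)=-1 .
\]

\end{document}
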